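# Triangle Relation Planar Algebras: Blocks, Hadamard Matrices, and a Classification by Hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu classified the bi-commutative triangle relation planar algebras with $\dim P_{2,\pm}\le5$ using a reconstruction theorem and a computer enumeration of fusion supports. We prove their classification without either. The list follows from matrix blocks in the 3-box algebra and a count of faces in the fusion complex. Existence follows from spin models and interpolation. In particular, their two new rank-five families interpolate association schemes attached to Hadamard matrices. Positivity is not assumed.

## 1 Introduction

The standard invariant of a subfactor is a planar algebra [Jon], so it can be studied through generators and skein relations. For one 2-box generator, this approach led to the classifications of Bisch and Jones [BJ2] and of Bisch, Jones and Liu [BJL]. For several generators with an exchange relation, it led to those of Liu [Liu] and of Lu and Liu [LuL].

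Li and Liu [LL] considered the weaker *triangle relation* (TR), which rewrites a triangular face using diagrams with two vertices. Their main theorem lists the bi-commutative TR planar algebras of rank $n=\dim P_{2,\pm}\le5$. Their proof derives $O(n^7)$ consistency equations and shows that each solution gives a planar algebra. A program then sieves more than a million supports and solves the remaining polynomial systems.

Our aim is a proof of the same theorem that can be checked by hand.

### 1.1 The classification

A TR planar algebra is determined by its fusion algebra and its modulus $\delta$ (Proposition 2.3). Table 1 specifies the *basic models* by their fusion rules, in a basis $A_0=1,A_1,\dots$ with quantum dimensions $d_i$. The products not shown follow from duality, associativity and $A_i\sum_jA_j=d_i\sum_jA_j$.

| $n$ | Model | Fusion rules | $\dim P_3$ |
|---|---|---|---|
| 2 | $T(a)$, $a\ne0,-1$ | $A_1^2=a+(a-1)A_1$, $d_1=a$ | 5 (4 if $a=1$) |
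| 3, 4, 5 | $\mathcal Z_n$ | $A_j=g^j$, $g^n=1$ | $n^2$ |
| 3, 4, 5 | $\mathcal D_{2n-1}$ | $A_j=g^j+g^{-j}$ for $j>0$, $g^{2n-1}=1$ | 13, 25, 41 |
| 3 | $\mathcal P^B$ | $A_1^2=-A_1$, $d_1=-1$, $\bar1\ne1$ | 13 |
| 3 | $\mathcal W(T)$ | $A_1^2=d_1+T(T-1)A_2$, $d_1=(T-1)(T^2+T-1)$ | 14 |
| 4 | $T(a)\otimes T(b)$ | tensor product | 16, 20 or 25 |
| 5 | $\mathcal H_{\rm sym}(a)$, $\mathcal H_{\rm pair}(a)$, $a\neq0,1$ | see (1.2) | 35 (34 if $a=2$) |

*Table 1. The basic models.*

The parameter of $\mathcal W(T)$ satisfies
$$T(T-1)(T+1)(T+2)(T^2+T-1)(T^2-2)(T^2-T-1)\neq0.\tag{1.1}$$
The families $\mathcal H(a)$ have labels $0,h,k,l,m$ of dimensions $1,1,a,a,2a-2$, and
$$A_h^2=1,\qquad A_hA_k=A_l,\qquad A_hA_m=A_m,\qquad A_kA_{\bar k}=a+\tfrac a2A_m.\tag{1.2}$$
Here $\bar k=k$ in $\mathcal H_{\rm sym}$ and $\bar k=l$ in $\mathcal H_{\rm pair}$.

**Theorem 1.1** (Li–Liu)**.** *Let $2\le n\le5$. Up to isomorphism and shading reversal, the bi-commutative TR planar algebras of rank $n$ are exactly the ordered free products of one or more basic models whose ranks $n_i$ satisfy $\sum(n_i-1)=n-1$. All the stated parameters occur, with both signs of $\delta$.*

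Writing out these products gives the rank-four and rank-five tables of [LL]; see Appendix A.

### 1.2 Method and related work

We work inside the algebra $P_{3,+}$. The triangle relation forbids 2-cycles in the fusion complex, which bounds its number of faces. We observe that it also makes each corner $p_jP_{3,+}p_j$ commutative. Consequently, a label whose product with its dual has two terms splits off a matrix block in which every label has multiplicity at most one. Counting faces produces such labels, and traces in the blocks give the fusion coefficients.

The fusion complex and its cohomological criterion are due to Li and Liu [LL]. The triangle basis and the use of forests come from [LuL], and the uniqueness argument from [BJL]. We prove the forms of these that we need, and use no result of [LL].

Our viewpoint is borrowed from association schemes. The 3-box algebra plays the role of the Terwilliger algebra [Ter] of a triply regular scheme [Mun, Jae]; see also [Edg]. Section 4.1 is a formal analogue, in small diameter, of Nomura's study of almost bipartite 2-homogeneous graphs [No2].

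Triple regularity of Hadamard graphs goes back to Nomura and Jaeger [No1, Jae], and a non-symmetric Hadamard construction appears in [JN]. Chan and Martin [CM] and Gromada [Gro] showed that planar evaluations in a Hadamard graph depend only on its order. The model $\mathcal P^B$ of Lu and Liu is a planar form of the Delannoy category [HSS, DS]. Our interpolation argument follows the idea of Deligne [Del].

**Organization of the paper.** Section 2 fixes conventions and proves uniqueness. Section 3 studies the 3-box algebra. Section 4 finds the possible fusion algebras. Section 5 constructs the models and proves Theorem 1.1.

## 2 Preliminaries

### 2.1 Planar algebras and local relations

As in [LL], planar algebras are shaded, complex, connected, irreducible, spherical and nondegenerate, with finite-dimensional box spaces and modulus $\delta\ne0$. In constructions we always pass to the nondegenerate quotient. *Bi-commutative* means that both $P_{2,\pm}$ have bases of orthogonal idempotents.

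Such a planar algebra is *TR* if it is generated by its 2-boxes and every triangle, of either shading, is a linear combination of two-vertex diagrams without internal faces. From now on TR includes bi-commutativity.

We draw 2-boxes as four-valent vertices. A *strand* runs straight through each vertex it meets. The next lemma is Steinitz's lens argument.

**Lemma 2.1.** *Suppose that circles can be removed, and that monogons, bigons and triangles can be rewritten with fewer vertices. Then every $k$-box diagram reduces to diagrams with at most $\binom k2$ vertices and no closed strands. For $k=3$ it reduces to diagrams with at most two vertices and no internal face.*

*Proof.* Suppose that a strand is closed or meets itself, or that two strands meet twice. Then at most two strand segments bound an embedded disc. Passing to an innermost closed component if necessary, we may assume that the part of the diagram in this disc is connected.

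Euler's formula gives $\sum_f(4-\deg f)\ge4-c$, where $f$ runs over the faces in the disc and $c\le2$ is its number of corners. So some face has at most three sides, and a reduction applies. (If this face repeats a vertex, the diagram has a monogon on the sphere.)

We therefore end with $k$ embedded arcs, any two of which meet at most once. Three pairwise crossing arcs form a triangle, which gives the last assertion. ∎

### 2.2 Fusion algebras

**Definition 2.2.** A *fusion algebra* is a commutative semisimple algebra $F$ with a basis $(A_i)_{i\in I}$, where $A_0=1$ and $A_iA_j=\sum_kN_{ij}^kA_k$. It has an involutive automorphism $A_i\mapsto A_{\bar i}$ and a character $A_i\mapsto d_i$, with $d_i=d_{\bar i}\ne0$ and $N_{ij}^0=\delta_{i\bar j}d_i$. Its rank is $n=|I|$.

Let $P$ be TR, and let $p_i$ be the minimal idempotents of $P_{2,+}$, with $p_0$ the Jones projection. Its fusion algebra is $P_{2,-}$, where $A_i$ is $\delta$ times the quarter-turn of $p_i$ and $d_i=\operatorname{tr}_2p_i$. The $N_{ij}^k$ are the convolution coefficients of [LL], and $\delta^2=\sum d_i$.

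Let $\langle ijk\rangle=N_{ij}^{\bar k}d_k$ be the coefficient of $A_0$ in $A_iA_jA_k$. It is symmetric in $i,j,k$, is unchanged when all three labels are dualized, and satisfies
$$\sum_k\langle ijk\rangle=d_id_j\neq0.\tag{2.1}$$
We call $ijk$ a *face* if $\langle ijk\rangle\ne0$. Faces are counted as unordered triples. Put
$$i\cdot j=\{k:N_{ij}^k\ne0\}=\{k:ij\bar k\text{ is a face}\},$$
and extend this product to sets of labels by taking unions.

For $S\subseteq I$, write $A_S$, $p_S$ and $d_S$ for the sums over $S$, and put $J=A_I$. By (2.1), $A_iJ=d_iJ$.

A set $H$ is *closed* if $0\in H=\bar H$ and $H\cdot H\subseteq H$. Multiplication by $H$ then preserves $I\setminus H$, so $A_hA_H=d_hA_H$ for $h\in H$. Thus $A_H^2=d_HA_H$, and $d_H\ne0$ by semisimplicity.

**Proposition 2.3.** *A TR planar algebra is determined by its fusion algebra and $\delta$. If one sign of $\delta$ occurs, so does the other.*

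*Proof.* Let $P$ and $P'$ have the same data. They have the same rules for circles, monogons and bigons. A connected closed diagram with $v$ vertices has $v+2$ faces of total degree $4v$. If $1\le v\le5$, it therefore has a monogon or a bigon. So $P$ and $P'$ agree on closed diagrams with at most five vertices.

A triangle relation of $P$, read in $P'$, thus pairs to zero with every diagram having at most two vertices. These span the 3-boxes, so the relation holds in $P'$. By Lemma 2.1 all closed diagrams have equal values, and nondegeneracy gives $P\cong P'$.

To change the sign of $\delta$, multiply the action of a tangle with $2k$ outer endpoints by $(-1)^{\chi-k}$, where $\chi$ is the Euler characteristic of its shaded part. This sign is multiplicative under gluing and negates the circle. The new idempotents $-p_i$ have the old fusion coefficients. ∎

## 3 Fusion complexes and the 3-box algebra

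### 3.1 The 3-box algebra and its blocks

**Definition 3.1.** A fusion algebra $F$ is *admissible* if it is a unital subalgebra of an algebra $\mathcal M$ that has a nondegenerate trace and orthogonal idempotents $(p_i)_{i\in I}$ with sum $1$, such that:

- **(M1)** the elements $p_iA_j$, $A_jp_k$ and $p_iJp_k$ span $\mathcal M$;
- **(M2)** $\operatorname{tr}(p_iA_jp_kA_{\bar l})=\delta_{jl}\langle ij\bar k\rangle$;
- **(M3)** $\operatorname{tr}(p_iA_ap_jA_bp_kA_c)=0$ unless $abc$ is a face.

By (M1), the *triangles* $p_iA_jp_k$ span $\mathcal M$. By (M2) and nondegeneracy, those with $k\in i\cdot j$ form a basis and the others vanish.

**Proposition 3.2.** *The fusion algebra of a TR planar algebra is admissible.*

*Proof.* Take $\mathcal M=P_{3,+}$ and $\operatorname{tr}=\delta^{-1}\operatorname{tr}_3$. Put $p_i$ on the first two strings and $A_j$ on the last two. Since $J$ is $\delta^2$ times the second Jones projection, the elements in (M1) are the three kinds of two-vertex diagram. Labelling a vertex by $1$ or $p_0$ gives the diagrams with fewer vertices. So Lemma 2.1 gives (M1).

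In the diagram for (M2), the two $A$-boxes bound a shaded bigon, which gives $p_jp_l=\delta_{jl}p_j$. With the direction of the quarter-turn chosen accordingly, the remaining value is $\operatorname{tr}_2((p_i*p_j)p_k)=N_{ij}^kd_k$.

In the diagram for (M3), the three $A$-boxes surround a shaded triangular face. They form a rotated triangle with cyclic labels $a,b,c$, which vanishes unless $abc$ is a face. ∎

For the rest of Sections 3 and 4, $F$ is admissible. We do not assume that $\mathcal M$ is semisimple.

**Lemma 3.3.** *Let $R$ be a finite-dimensional algebra with a nondegenerate trace, and let $e$ be an idempotent with $\dim eRe=1$. Then $ReR$ is a full matrix algebra and a direct summand of $R$. On it the trace is $w$ times the matrix trace, where $w=\operatorname{tr}e\ne0$. An idempotent $p$ has rank $\dim eRp$ in this summand.*

*Proof.* Nondegeneracy gives $w\ne0$ and makes the multiplication $eR\times Re\to\mathbb Ce$ a perfect pairing. Choose bases $v_i$ of $eR$ and $u_j$ of $Re$ with $v_iu_j=\delta_{ij}e$. The $u_iv_j$ are matrix units spanning $ReR$, with traces $\delta_{ij}w$. An ideal with a unit is a direct summand, and $eR$ is its simple module. ∎

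We call $ReR$ the *block* of $e$, and $w$ its *weight*. A label $j$ *occurs* in the block if $p_j$ is nonzero there.

**Lemma 3.4.** *We have $\mathcal M=M_n(\mathbb C)\oplus Q$. The first summand has weight $1$. In it the $p_i$ are the diagonal matrix units and $A_j=(N_{ij}^k)_{i,k}$. In $Q$ we have $J=0$, $p_0=0$, and*
$$\dim p_iQp_k=|\bar i\cdot k|-1,\qquad \operatorname{tr}_Qp_i=d_i-1,\tag{3.1}$$
$$\operatorname{tr}_Q(p_iA_jp_kA_{\bar j})=t\Bigl(1-\frac{t}{d_id_k}\Bigr),\qquad t=\langle ij\bar k\rangle.\tag{3.2}$$

*Proof.* The space $p_0\mathcal M$ has basis $p_0A_i=p_0A_ip_i=p_0Jp_i$. Hence Lemma 3.3 applies to $p_0$ and gives the first summand. Similarly $p_kJp_0=A_{\bar k}p_0$. For $x=p_iA_jp_k$ we obtain
$$\operatorname{tr}(Jp_0Jx)=\operatorname{tr}(p_0A_iA_jA_{\bar k})=\langle ij\bar k\rangle=\operatorname{tr}(Jx).$$
So $J=Jp_0J$ lies in the first summand. The formulas follow from the triangle basis and (M2) by subtracting the contribution of that summand. ∎

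### 3.2 Restrictions on the fusion complex

A *cycle* is a function on $I^3$, supported on faces, whose sum over any one of its three arguments is zero. An *odd class* is a pair $\{\sigma,\bar\sigma\}$, where $\sigma\ne\bar\sigma$ is a face with nonzero labels.

**Lemma 3.5.** *There is no nonzero cycle. Consequently:*

**(a)** *Any $s$ faces contain at least $s$ unordered pairs of labels. In particular, $u$ labels carry at most $\binom{u+1}2$ faces. If $x,k,l$ are distinct and $xkk,xkl,xll$ are faces, then $\{k,l\}$ carries at most two faces.*

**(b)** *If there is exactly one dual pair of labels, there are at most $n-2$ odd classes. If $n=5$ and there are two dual pairs, there are at most four.*

**(c)** *The four triples of distinct labels in a four-element set are not all faces. Nor are all the triples in a product of three two-element sets.*

**(d)** *If $s\ne t$ and $u,v\notin\{s,t\}$, possibly with $u=v$, then $suv$, $tuv$, $ssu$, $ssv$, $ttu$, $ttv$, $sst$, $stt$ are not all faces.*

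*Proof.* A cycle $f$ defines a functional $p_iA_jp_k\mapsto f(i,j,\bar k)$. It kills the spanning set in (M1), so $f=0$.

Summation over one argument is therefore injective on symmetric functions supported on faces. This gives (a). For (b), restrict to functions on nonzero labels that change sign under duality. The corresponding symmetric functions of two labels form a space of dimension $n-2$, respectively $4$.

For (c), use the alternating function on the four-element set, and the tensor product of three differences of labels. For (d), regard the cubic
$$(s-t)\bigl[(u-s)(v-t)+(u-t)(v-s)\bigr]=2(s-t)uv-(s^2-t^2)(u+v)+2st(s-t)$$
as a symmetric tensor in the labels. The left side shows that its partial sums vanish, and the right side shows its support. ∎

The next lemma is immediate when the fusion coefficients are nonnegative. Here (M3) replaces positivity.

**Lemma 3.6.** *The product of sets of labels is associative.*

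*Proof.* Let $j\in i\cdot a$ and $k\in j\cdot b$. Then $p_iA_ap_jA_bp_k$ is nonzero in $M_n(\mathbb C)$. So $\operatorname{tr}(p_iA_ap_jA_bp_kA_c)\ne0$ for some $c$. This requires $\bar c\in a\cdot b$ by (M3), and $k\in i\cdot\bar c$ because $p_kA_cp_i\ne0$. Thus $(i\cdot a)\cdot b\subseteq i\cdot(a\cdot b)$. Commutativity gives the reverse inclusion. ∎

**Lemma 3.7.** *Each $p_j\mathcal Mp_j$ is commutative, so $p_j$ has rank at most one in every block. If $|k\cdot\bar k|=2$, then $p_k$ has a block in $Q$ of weight $d_k-1\neq0$, and $|k\cdot j|\le2$ for all $j$.*

*Proof.* The function $\phi(a,b,c)=\operatorname{tr}(p_jA_ap_jA_bp_jA_c)$ is cyclically symmetric and supported on faces. Since $J\in M_n(\mathbb C)$,
$$\sum_c\phi(a,b,c)=d_jN_{ja}^jN_{jb}^j.$$
This is symmetric in $a$ and $b$. So $\phi(a,b,c)-\phi(b,a,c)$ is a cycle, and vanishes. By nondegeneracy the elements $p_jA_ap_j$ commute. The remaining assertions follow from Lemma 3.3 and (3.1). ∎

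### 3.3 Free products

Call a closed set $H$ *separating* if $1<|H|<n$ and $H\cdot k=\{k\}$ for every $k\notin H$. For example, a closed set of size $n-1>1$ is separating.

For separating $H$, put $E=A_H/d_H$. For $h\in H$ and $k,l\notin H$ we have
$$A_hA_k=d_hA_k,\qquad A_kA_l=\delta_{k\bar l}\,d_kA_H+\sum_{j\notin H}N_{kl}^jA_j.$$
Thus $F$ is determined by two smaller fusion algebras. The first is $F_H$, with basis $(A_h)_{h\in H}$. The second is $F^H=EF$, with basis $E$ and $(A_k/d_H)_{k\notin H}$. We write $F=F_H*F^H$.

**Lemma 3.8.** *If $H$ is separating, then $F_H$ and $F^H$ are admissible.*

*Proof.* A nondegenerate trace remains nondegenerate on a corner. For $F_H$, use $p_H\mathcal Mp_H$. The axioms are inherited, because $p_H$ commutes with $F_H$ and $p_HA_kp_H=0$ for $k\notin H$.

For $F^H$, note that $E$ commutes with $p_H$ and with each $p_k$, $k\notin H$. Use $E\mathcal ME$ with the idempotents $Ep_H$ and $Ep_k$. Axioms (M2) and (M3) follow by summing the old ones over $H$ wherever the new label $0$ appears. For $h\in H$ we have $A_Hp_h=p_HJp_h$ and $Jp_hJ=d_hJ$, so
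$$Ep_hE=d_H^{-2}\,p_HJp_hJp_H=(d_h/d_H)\,Ep_H.$$
Compressing the spanning set in (M1) by $E$ therefore gives (M1) for $F^H$. ∎

## 4 Low-rank classification

In rank two, $F$ is the fusion algebra of some $T(a)$. In this section $3\le n\le5$ and $r=n-1$. We refer to fusion algebras by the names in Table 1, and use Lemma 3.6 without comment.

### 4.1 Paths

**Proposition 4.1.** *Suppose that $I=\{0,\dots,r\}$, with $1\cdot j=\{j-1,j+1\}$ for $0<j<r$ and $1\cdot r=\{r-1,r\}$. Then $F$ is $\mathcal D_{2r+1}$, or $r=2$ and $F$ is $\mathcal W(T)$ with $T$ satisfying (1.1).*

*Proof.* Write $A=A_1$ and $d=d_1$. There are nonzero scalars with
$$AA_j=b_{j-1}A_{j-1}+c_{j+1}A_{j+1}\quad(0<j<r),\qquad AA_r=b_{r-1}A_{r-1}+aA_r.\tag{4.1}$$
So $A_j=v_j(A)$ for a polynomial $v_j$ with the parity of $j$, and all labels are self-dual. Put $c_1=1$. The identity $AJ=dJ$ and the symmetry of $\langle ijk\rangle$ give
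$$b_j+c_j=d\quad(0<j<r),\qquad a+c_r=d,\qquad d_jb_j=d_{j+1}c_{j+1}.$$

The algebra $\mathcal M$ is generated by $A$ and the $p_j$. Hence the labels occurring in a block form an interval, and $A$ is tridiagonal there with nonzero entries beside the diagonal. Its diagonal vanishes except possibly at $r$.

We claim that $r$ occurs in every block. Otherwise $\sum(-1)^jp_j$ conjugates $A$ to $-A$ in that block, so $F$ has characters $A\mapsto\theta$ and $A\mapsto-\theta$ for some $\theta$. The last relation in (4.1) then gives $v_r(\theta)=v_{r-1}(\theta)=0$. The others give $v_0(\theta)=0$, which is false.

All nonzero labels occur in the block of $p_1$ in $Q$. So $Q=M_r(\mathbb C)\oplus R$, where the first summand has weight $d-1$. In that summand $A$ is diagonalizable and has a cyclic vector, so it has $r$ distinct eigenvalues. As $J=0$, these are the values of all the characters other than the dimension character. The trace of $A$ on $F$ is $a$, so these values sum to $a-d=-c_r$.

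Thus $y=p_rAp_r$ equals $ap_r$ in $M_n(\mathbb C)$ and $-c_rp_r$ in $M_r(\mathbb C)$. By (M2), $\operatorname{tr}y=0$ and $\operatorname{tr}y^2=ad_r$. Subtracting gives
$$\operatorname{tr}_Rp_j=d_j-d\ \ (j>0),\qquad \operatorname{tr}_Ry=d(c_r-1),\qquad \operatorname{tr}_Ry^2=ad_r-a^2-(d-1)c_r^2.\tag{4.2}$$
Since $2\cdot j\subseteq1\cdot(1\cdot j)$, we also have $|2\cdot j|\le3$. In particular, $\dim p_2Rp_2\le1$.

*Case 1: $p_2=0$ in $R$.* Then $d_2=d$, so $c_2=b_1=d-1$. We show that $d=2$. If $r=2$, then $R=0$, and (4.2) gives $c_2=1$.

If $r\ge3$, formula (3.2) gives $\operatorname{tr}_Q(p_2Ap_1A)=d-1$. Hence $p_2Ap_1Ap_2=p_2$ in $Q$. Since $c_2A_2=A^2-d$, it follows that
$$c_2^2\,p_3A_2p_1A_2p_3=p_3Ap_2Ap_3\quad\text{in }Q.$$
By (3.2), both $p_3A_2p_1A_2p_3$ and $p_3Ap_2Ap_3$ have trace $c_3d_3(1-c_3/d)\neq0$. So $(d-1)^2=1$, and $d=2$.

For $2\le j<r$ we have $|2\cdot j|=2$. The element $(A^2-2)A_j$ involves $A_{j-2}$ and $A_{\min(j+2,r)}$, so it cannot involve $A_j$. Hence $b_{j-1}c_j+b_jc_{j+1}=2$. By induction all $b_j$ and $c_j$ with $j\geq1$ equal $1$, and so does $a$. This is $\mathcal D_{2r+1}$.

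*Case 2: $p_2\ne0$ in $R$.* Its block has weight $w=d_2-d\ne0$, and the labels $2,\dots,r$ occur in it. So $|i\cdot j|\ge3$ for $i,j\ge2$, and $2\cdot j=1\cdot(1\cdot j)$ for $j\ge2$. Write $y=\eta p_r$ in this block.

Suppose $r=4$. We then have the faces
$$112,\ 123,\ 134,\ 144,\ 222,\ 224,\ 233,\ 234,\ 244,$$
and one of $334$ and $344$. Also $3\in2\cdot4\subseteq(2\cdot1)\cdot3=\{1,3\}\cdot3$, so $333$ is a face. Eleven faces on four labels contradict Lemma 3.5(a).

Suppose $r=3$. We have the six faces $112,123,133,222,223,233$, so $333$ is not a face and $R$ is a single block. By (4.2), $d_3=d_2$. With $c=c_3$, this gives $b_2=c$ and $c_2=a$. Therefore $ad_3=d(d-1)$ and $aw=d(c-1)$. The second formula in (4.2) now gives $\eta=a$, and the third becomes
$$d(d-1)=ad(c-1)+a^2+(d-1)c^2=cd(d-1),$$
where we used $a+c=d$. So $c=1$ and $w=0$, a contradiction.

Thus $r=2$, and $R=\mathbb C$ with $A=\eta$ and $A_2=-1-\eta$. Put $c=c_2$. Then $A^2=d+cA_2$ gives $d=\eta^2+c\eta+c$. Also $w=d(d-1-c)/c$. The equation $w\eta=d(c-1)$ becomes
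$$(c-\eta^2-\eta)(c+\eta-1)=0.$$
If the second factor vanished, we would have $d=1$, whereas $b_1=d-1\ne0$. So $c=\eta^2+\eta$. With $T=\eta+1$ and $D=T^2+T-1$, we obtain
$$c=T(T-1),\qquad d=(T-1)D,\qquad d_2=(T^2-2)D,$$
$$a=(T-1)^2(T+1),\qquad w=(T^2-T-1)D,\qquad d_I=(T-1)^2(T+2)^2.$$
This is $\mathcal W(T)$, and the nonvanishing of these numbers is (1.1). ∎

### 4.2 Fusion algebras without proper closed sets

**Proposition 4.2.** *If $\{0\}$ and $I$ are the only closed sets, then $F$ is a basic model.*

*Proof.* The hypothesis has the following consequence.

$(*)$ A nonempty set that is stable under multiplication by $j$ and $\bar j$, for some $j\ne0$, equals $I$.

The labels with $k\cdot\bar k=\{0\}$ form a closed set. If this set is $I$, then $Q=0$. By (3.1), all $d_k=1$ and the $A_k$ form a group, so $F$ is $\mathcal Z_3$ or $\mathcal Z_5$. We may therefore assume that $|k\cdot\bar k|\ge2$ for all $k\ne0$.

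*Step 1: a label with $k\cdot\bar k=\{0,s\}$.* Join $i$ and $j$ whenever $kij$ is a face, allowing loops. Walks of length two from $i$ end exactly in $k\cdot\bar k\cdot i$. By $(*)$, any two labels are joined by a walk of even length. By Lemma 3.7, each label has at most two neighbours, and $0$ has only the neighbour $\bar k$. So the graph is a path starting at $0$, with a loop at its other end.

In such a graph, every vertex other than the first two reaches three vertices in two steps. But $k$ reaches only $\{k\}\cup s\cdot k=s\cdot k$, which has at most two elements. Hence $k=\bar k$. Duality is then an automorphism of the path, so it is trivial. Proposition 4.1 now applies.

From now on, assume that $|k\cdot\bar k|\ge3$ for all $k\ne0$. We show that $F$ is $\mathcal P^B$.

*Step 2: distinct nonzero self-dual labels with $s\cdot t\subseteq\{s,t\}$.* By $(*)$, $s\cdot t\ne\{t\}$, so $t\in s\cdot s$. The set $S=s\cdot s\cup\{s\}$ satisfies
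$$t\cdot S\subseteq s\cdot\{s,t\}\cup\{s,t\}\subseteq S.$$
So $S=I$, and $ssu$ is a face for every $u\ne s$. Likewise $ttu$ is a face for every $u\ne t$. By Lemma 3.5(d), $suv$ and $tuv$ are never both faces when $u,v\notin\{s,t\}$.

*Step 3: all labels are self-dual.* Let $z$ count the faces with three distinct labels. Each $k\ne0$ gives at least two faces $kkj$ with $j\ne0$, so $2r+z\le\binom{r+1}2$. Thus either $r=3$ and $z=0$, or $r=4$ and $z\le2$.

If $z=2$, the two faces have the form $suv,tuv$, with $s\cdot t\subseteq\{s,t\}$. This contradicts Step 2. Otherwise some $s\neq0$ lies in none of the $z$ faces. Choose two further nonzero labels $t,u$. Step 2 for $\{s,u\}$ gives the faces $suu$ and $tuu$, contradicting Step 2 for $\{s,t\}$.

*Step 4: there is exactly one dual pair $1,\bar1$.* Call the other nonzero labels $s$ and $t$, when present. The triples $1\bar1s$ and $1\bar1t$ are not both faces. If they were, Lemma 3.5(c) would exclude $1st$, so $s\cdot t\subseteq\{s,t\}$, contrary to Step 2. Since $|1\cdot\bar1|\ge3$, it follows that $11\bar1$ is a face. We now apply Lemma 3.5(b).

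If $n=3$, this is the only odd class. So $A_1^2=d_1A_1$ and $A_1A_{\bar1}=d_1J$. Taking dimensions gives $d_1=-1$, and $F$ is $\mathcal P^B$.

If $n=4$, the second odd class is $1ss$, because $\{0,s\}$ is not closed. So $A_1^2=d_1A_1$, and
$$A_1A_{\bar1}=d_1(1+A_1+A_{\bar1})+xA_s.$$
Here $x\ne0$, because $\{0,1,\bar1\}$ is not closed. Multiply by $A_1$ and compare coefficients of $A_s$. This gives $d_1x=d_1x+xN_{1s}^s$, which is impossible.

If $n=5$, we may assume that $1\bar1t$ is not a face. Suppose first that $1st$ is not a face. By Step 2, the odd classes are $11\bar1$, $1ss$ and $1tt$. Then $1\cdot t=\bar1\cdot t=\{t\}$, contrary to $(*)$.

So $1st$ is a face. Then $0\in1\cdot\bar1\cdot s\cdot t$, so $1\cdot s$ meets $1\cdot t$. A common element cannot be $1$. It cannot be $\bar1$, since $11s$ and $11t$ would bring the number of odd classes to four. So the third odd class is $1ss$ or $1tt$, and $1\cdot1=\{1\}$. But now $t\in1\cdot s\subseteq1\cdot1\cdot t=1\cdot t$, and similarly $s\in1\cdot s$. Both $1ss$ and $1tt$ are faces, which is one odd class too many.

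*Step 5: there are two dual pairs $1,\bar1$ and $2,\bar2$.* By Lemma 3.5(c), we may assume that $1\bar12$ is not a face. Then $11\bar1$ is a face. Since $\{0,1,\bar1\}$ is not closed, we may assume that $112$ is a face. A third odd class is $12\bar2$ or $22\bar2$.

We have $0\in1\cdot1\cdot2\subseteq1\cdot1\cdot\bar1\cdot2$, so $1\cdot1$ and $1\cdot\bar2$ have a common element. It is not $1$. If it is $\bar1$, then $111$ and $11\bar2$ are faces. If it is $2$, then $11\bar2$ and $1\bar2\bar2$ are faces. Each of these gives five odd classes. So the common element is $\bar2$, and $12\bar2$ is a face.

Comparing (2.1) for the pairs $(1,2)$ and $(1,\bar2)$ gives
$$\langle112\rangle+\langle122\rangle=\langle11\bar2\rangle+\langle1\bar2\bar2\rangle.$$
So the fourth and last odd class is $122$, $11\bar2$ or $1\bar2\bar2$. Since $2\cdot2$ is nonempty, this class is not $11\bar2$, and $2\cdot2\subseteq\{1,\bar1\}$. Now
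$$\bar1\in1\cdot2\subseteq\bar2\cdot2\cdot2\subseteq\bar2\cdot\{1,\bar1\}.$$
Thus $11\bar2$ or $1\bar1\bar2$ is a face, and both have been excluded. ∎

### 4.3 Closed sets with two labels

**Proposition 4.3.** *Suppose that $F$ has a closed set $H=\{0,h\}$ and no separating set. Then $F$ is $\mathcal Z_4$, $T(a)\otimes T(b)$, $\mathcal D_9$, $\mathcal H_{\rm sym}(a)$ or $\mathcal H_{\rm pair}(a)$.*

*Proof.* We have $A_h^2=d_h+(d_h-1)A_h$. The cosets $H\cdot k$ partition $I$. Exactly one coset $C\ne H$ has more than one element, so $\bar C=C$.

*Step 1: $|C|=3$.* For $k\in C$ we have $h\cdot k\supseteq C\setminus\{k\}$. So $p_h\ne0$ in $Q$ and $|h\cdot h|=2$. By Lemma 3.7, $h\cdot k=C\setminus\{k\}$. Every nonzero label occurs in the block of $p_h$, so
$$|i\cdot j|\ge2\quad\text{for all }i,j\ne0.\tag{4.3}$$

Suppose that $C=\{1,\bar1,s\}$. By (4.3), the three odd classes are $11h$, $1sh$ and some further $11x$. So $1ss$ is not a face. Neither is $hss$, so $\{0,s\}$ is closed, with coset $\{h,1,\bar1\}$. The preceding paragraph applied to $s$ gives $s\cdot1=\{h,\bar1\}$. Hence $x=s$, and none of $11\bar1$, $1\bar1h$, $1\bar1s$ is a face. This contradicts (4.3).

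So $C=\{1,2,3\}$ consists of self-dual labels, and $123$ is not a face by Lemma 3.5(c). For $i\in C$ we have $i\cdot(C\setminus\{i\})=h\cdot(i\cdot i)$. Hence, for distinct $i,j\in C$,
$$ijj\text{ is a face}\iff i\cdot i\text{ meets }C\setminus\{j\}.$$
By Lemma 3.5(d), one of these six triples is not a face, say $122$. The equivalence and (4.3) give in turn $1\cdot1=\{0,2\}$, $3\cdot3=\{0,1\}$ and $2\cdot2=\{0,3\}$. Proposition 4.1 applies to the ordering $0,1,2,h,3$, and gives $\mathcal D_9$.

*Step 2: $C=\{k,l\}$.* On the span of $A_k$ and $A_l$, the idempotent $A_H/d_H$ is not scalar, and it fixes $A_C$. Hence
$$A_HA_i=(d_Hd_i/d_C)\,A_C\qquad(i\in C).\tag{4.4}$$
We show that $h\cdot k$ and $h\cdot l$ are not both equal to $C$.

If $n=5$, let $m$ be the remaining label. Then $h\cdot m=\{m\}$, so $m\cdot k=m\cdot l$ is a union of cosets. The set $H\cup C$ is not separating, hence not closed. It follows that $m\cdot k\supseteq C$, that is,
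$$mkk,\ mkl,\ mll\ \text{ are faces.}\tag{4.5}$$
Lemma 3.5(c), applied to $\{h,m\}\times C\times C$, proves the claim.

If $n=4$, suppose that $h\cdot k=h\cdot l=C$. As in Step 1, every nonzero label occurs in the block of $p_h$, and (4.3) holds. Write $Q=M_3(\mathbb C)\oplus R$. Let $g_0,g_1,g_2,g_3$ be the values of $\langle ijj'\rangle/(d_id_jd_{j'})$ on $kkk,kkl,kll,lll$. By (4.4), $A_H$ kills $A_k/d_k-A_l/d_l$, and therefore so does $A_C$. This gives
$$d_k(g_0-g_1)+d_l(g_1-g_2)=0,\qquad d_k(g_1-g_2)+d_l(g_2-g_3)=0.$$
In particular, if two consecutive $g_i$ vanish, then all do. At least two vanish by Lemma 3.5(a), and not all vanish by (4.3). Up to exchanging $k$ and $l$, there are two possibilities.

- *Exactly $g_0$ and $g_3$ vanish.* Then $d_k\ne d_l$, since otherwise $g_2=g_0$. So the labels are self-dual, and $\dim p_iRp_j=1$ for $i,j\in C$. Thus $R$ is a single block, of weight $d_k-d_h=d_l-d_h$. This is a contradiction.

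- *Exactly $g_0$ and $g_2$ vanish.* The labels are self-dual because $g_0\ne g_3$. Now $|k\cdot k|=3$ and $|k\cdot l|=2$, so $p_k$ spans a one-dimensional block of $R$. In it $A_k=0$ and $J=0$. By (4.4), also $A_l=0$ and $A_h=-1$ there. Evaluating $A_k^2$ gives $N_{kk}^h=d_k$. Then (2.1) gives $\langle hkl\rangle=0$, a contradiction.

*Step 3: the product $k\cdot\bar k$.* We may now assume that $h\cdot k=\{l\}$. By (4.4), $A_l=A_hA_k$, so $d_l=d_hd_k$. Also $h\notin k\cdot\bar k$. There are three cases.

1. *$l=\bar k$.* Then $d_h=1$. If $k\cdot\bar k$ met $C$, it would contain $C$, as would $k\cdot k=h\cdot(k\cdot\bar k)$. The set $C$ would then carry four faces. So $k\cdot\bar k$ misses $C$.

2. *$k=\bar k$ and $d_h=1$.* Then $A_l^2=A_k^2$. Since $C$ carries at most three faces, $k\cdot k$ does not contain $C$. After exchanging $k$ and $l$ if necessary, $l\notin k\cdot k$.

3. *$k=\bar k$ and $d_h\ne1$.* Then $h\cdot l=C$. If $k\cdot k$ meets $C$, then $l\cdot l=h\cdot h\cdot k\cdot k\supseteq C$, and $C$ carries three faces. For $n=5$, this contradicts (4.5) and Lemma 3.5(a). For $n=4$, the relation $l\in k\cdot k$ would force $k\cdot k=\{0,l\}$ and $k\cdot l=\{h,k,l\}$, contrary to Lemma 3.7.

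This settles $n=4$. In case 1, $A_kA_{\bar k}=1$ and $A_k^2=A_h$, so $F$ is $\mathcal Z_4$. In the other cases $\{0,k\}$ is closed, and $F$ is $T(d_h)\otimes T(d_k)$.

*Step 4: $n=5$.* We have $k\cdot\bar k=\{0,m\}$, unless we are in case 2 and $\alpha=N_{kk}^k\ne0$. We first exclude this exception.

In it, $kkk$, $kll$ and the triples in (4.5) are faces. The triples $kmm$ and $lmm$ are either both faces or both not, and three labels carry at most six faces. So $k\cdot m=C$, and $K=\{0,h,m\}$ is closed.

Put $x=p_kA_kp_m$ and $v=p_kA_Kp_k$. The element $x$ is nonzero in $Q$, because it is not a multiple of $p_kJp_m$. Since $J=0$ in $Q$ and $p_kA_lp_k=0$, we have $p_kA_kp_k=-v$ in $Q$. Expand $p_kA_k^2p_m$ once by the fusion rule and once by inserting $\sum p_j$. This gives $\alpha x=-vx$ in $Q$.

On the other hand, $p_l=A_hp_kA_h$ and $A_hA_K=A_K$. Therefore
$$d_Kv=p_kA_K(p_k+p_l)A_Kp_k=2v^2.$$
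It follows that $\alpha=-d_K/2$. But $A_kA_K=\frac{d_K}2A_C$, so the coefficient of $A_k$ in $A_kJ=d_kJ$ gives $d_k=d_K/2+\alpha=0$. This is a contradiction.

Thus $k\cdot\bar k=\{0,m\}$, and $k\cdot m=C$ by Lemma 3.7. Suppose that $d_h\ne1$. Then $k\cdot l=\{h,m\}$ and $l\cdot l=\{0,h,m\}$. The blocks of $p_h$ and $p_k$ in $Q$ are distinct, since $|h\cdot k|=1$. The label $l$ occurs in both, and $\dim p_lQp_l=2$. Taking the trace of $p_l$ gives
$$d_hd_k-1=(d_h-1)+(d_k-1).$$
So $(d_h-1)(d_k-1)=0$, although both weights are nonzero.

Hence $d_h=1$. Put $a=d_k$ and write $A_kA_{\bar k}=a+\gamma A_m$. The coefficient of $A_m$ in $A_kJ=aJ$ gives $2\gamma=a$. Taking dimensions gives $d_m=2a-2$. These are the rules (1.2), with $a\ne0,1$. ∎

## 5 Examples and proof of the classification

### 5.1 Spin models

Let $(A_i)$ be the relation matrices of a commutative association scheme on a finite set $X$. They generate a planar subalgebra of the spin planar algebra [Jon], with $\delta^2=|X|$. Up to a power of $\delta$, a diagram is evaluated by assigning points of $X$ to its unshaded regions, multiplying the matrix entries at its vertices, and summing over the internal regions. Monogons and bigons reduce by the scheme axioms.

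The scheme is *triply regular* if the number of points in prescribed relations to three given points depends only on the relations among those three. This says that every triangle with unshaded centre is a combination of triangles with shaded centre [Jae].

The latter are the indicator functions of the ordered faces. If there is no nonzero cycle, then by linear duality every function on ordered faces is a sum of three functions of two labels. Triangles of both shadings then reduce. By Lemma 2.1, we obtain a TR planar algebra with the given fusion algebra.

No basic model has a nonzero cycle. Indeed, a cycle vanishes on each slice $\{k\}\times I\times I$ whose faces form a bipartite forest, as one sees by removing leaves. In Table 1 every slice is a forest, with at most one exception: the label $2$ in $\mathcal W$, the label $(1,1)$ in the tensor product, and the label $m$ in $\mathcal H$. A cycle supported on one slice is zero.

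The regular scheme of a cyclic group and the distance scheme of a polygon are triply regular, because their automorphism groups are transitive on the triples of each type. They give $\mathcal Z_n$ and $\mathcal D_{2n-1}$.

The same argument applies to $X=\mathbb R$ with the relations $=,<,>$. Here summation is integration against the compactly supported Euler characteristic, for which a point has mass $1$ and an open interval has mass $-1$. Fubini's theorem holds for functions depending only on order type [HSS], so diagram values are well defined. This gives $\mathcal P^B$.

Now let $M$ be a Hadamard matrix of order $a\ge4$, and fix $\varepsilon=\pm1$. Let $X$ consist of its $2a$ signed rows and $2a$ signed columns. Two points of the same kind are in relation $0$ if equal, $h$ if opposite, and $m$ otherwise. A signed row and a signed column determine a sign $\sigma$, the product of their signs and their entry of $M$. Put the pair (row, column) in relation $k$ if $\sigma=1$, and the pair (column, row) in relation $k$ if $\sigma=\varepsilon$. The other mixed pairs are in relation $l$.

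Orthogonality gives (1.2), with $\bar k=k$ for $\varepsilon=1$ and $\bar k=l$ for $\varepsilon=-1$.

To check triple regularity, prescribe the relations of a fourth point to three given points. If one relation is $0$ or $h$, the fourth point is determined. Otherwise, replacing $M$ by $\varepsilon M^{\mathsf T}$ if necessary, the fourth point is a signed column. Unless the conditions are contradictory, it must have given signs against $j\le3$ distinct rows and avoid the columns among the three points. By orthogonality and the symmetry under negation, exactly $2a/2^j$ signed columns have the given signs. Whether the conditions are contradictory, and how many of these columns must be discarded, depends only on the relations among the three points.

So $\mathcal H_{\rm sym}(a)$ and $\mathcal H_{\rm pair}(a)$ exist for $a=4,8,16,\dots$.

### 5.2 One-parameter families

**Lemma 5.1.** *Let $U\subseteq\mathbb C$ be cofinite, and let $(F_u)_{u\in U}$ be fusion algebras with the same labels and duality. Suppose that their structure constants, their $n$ distinct characters and a square root $\delta$ of $d_I$ are given by regular functions on $U$. If infinitely many $F_u$ come from TR planar algebras, then all do.*

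*Proof.* Infinitely many of these planar algebras have the same faces in each shading. In the minimal idempotents of a given shading, the expansion of a triangle depends only on the faces, since it amounts to writing an indicator function as a sum of three functions of two labels. The change between the two bases is given by the character table, which is regular and invertible on $U$. So a single set of skein rules, with coefficients regular on $U$, holds at infinitely many points.

For each closed diagram $D$, fix a complete reduction by these rules. Its value $Z(D)$ is regular on $U$, and equals the true value at infinitely many points. Hence $Z$ is spherical and multiplicative, and respects each skein rule in each closed diagram, identically on $U$.

At any $u\in U$, take labelled diagrams modulo the radical of the pairing defined by $Z$. All the skein rules hold in this quotient. By Lemma 2.1 it is connected and irreducible, with finite-dimensional box spaces. The $p_i$ span its 2-boxes, and are independent because $\operatorname{tr}_2(p_ip_j)=\delta_{ij}d_i$. It is therefore TR, with fusion algebra $F_u$. ∎

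For $\mathcal H(a)$, use the parameter $\delta\ne0,\pm2$, with $a=\delta^2/4$. The five characters send $(A_h,A_k)$ to $(1,\pm a)$, $(1,0)$ and $(-1,\pm\sqrt\varepsilon\,\delta/2)$. Lemma 5.1 gives both families for all $a\ne0,1$.

For $\mathcal W(T)$ we use a known construction, recorded in [BJL, §2]. For real $q>1$, quantum $Sp(4)$ gives a singly generated subfactor planar algebra of rank three with $\delta=q^4+q^2+q^{-2}+q^{-4}$. Its 3-box space has as a basis the fourteen diagrams without internal faces.

These planar algebras are TR. By Section 4 their fusion algebras have the form $\mathcal W(T)$, since the other possibilities in rank three have $\dim P_3\le13$. As $\delta$ varies, infinitely many $T$ occur. The characters of $\mathcal W(T)$ send $A_1$ to $d_1$, $T-1$ and $1-T^2$, and these are distinct under (1.1). Lemma 5.1, with $\delta=(T-1)(T+2)$, gives the whole family.

### 5.3 Products

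The model $T(a)$ is Temperley–Lieb with $\delta^2=1+a$. The tensor product $T(a)\otimes T(b)$ is generated by the Jones projections of its factors, hence by its 2-boxes. Triangles of either shading span its 3-boxes, because they do so in each factor. There is no nonzero cycle, so it is TR.

The free product $P*P'$ [BJ1] is the subalgebra of $P\otimes P'$ spanned by noncrossing juxtapositions of boxes of $P$ and boxes of $P'$. Its fusion algebra has basis $A_i\otimes1$ and $J\otimes A'_j$ with $j\neq0$, so it is $F*F'$.

**Lemma 5.2.** *If $P$ and $P'$ are TR, so is $P*P'$.*

*Proof.* Take a noncrossing juxtaposition. Write each of its $P$-boxes using diagrams in 2-boxes $y$, inserting identity 2-boxes until all unshaded regions of that box are linked through vertices. Relabel each $y$ as $y\otimes p_0$. Write each $P'$-box using diagrams in 2-boxes $y'$, and relabel these as $1\otimes y'$.

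In the first tensor factor, the boxes $1\otimes y'$ disappear. In the second, the boxes $y\otimes p_0$ merge the unshaded regions of each $P$-box. So each resulting diagram is a nonzero multiple of the corresponding term of the juxtaposition. Thus $P*P'$ is generated by 2-boxes.

A juxtaposition in $(P*P')_3$ consists, apart from strings, of one 3-box of $P$, one 3-box of $P'$, or one 2-box of each. In each case the construction expresses it by two-vertex diagrams without internal faces. ∎

### 5.4 Proof of Theorem 1.1

Sections 5.1–5.3 and Proposition 2.3 show that all the listed planar algebras exist and are TR, with either sign of $\delta$.

Conversely, let $F$ be admissible of rank at most five. If $F$ has a separating set, Lemma 3.8 writes it as a free product of admissible algebras of smaller rank. Otherwise, Propositions 4.2 and 4.3 show that $F$ is basic, with one possible exception: $n=5$, and there is a closed set $K$ of size three but none of size two. By induction, outside this exception $F$ is a free product of basic models.

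Suppose that the fusion algebra $F=P_{2,-}$ of a TR planar algebra is exceptional. The idempotent $E=A_K/d_K$ has rank one on the span of the $A_i$ with $i\in K$. On the span of the other two basis elements it fixes their sum. It is not the identity there, since $K$ is not separating.

So $E$ is the sum of two minimal idempotents of $P_{2,-}$, one of which is the Jones projection $J/\delta^2$. It is self-dual, and its quarter-turn is a multiple of the idempotent $p_K$. These two idempotents therefore form a closed set for the shading reversal of $P$, whose fusion algebra is not exceptional.

Thus $P$ or its reversal has the fusion algebra of a listed model. By Proposition 2.3 it is isomorphic to that model. ∎

## Appendix A Comparison with the tables of Li and Liu

The names and parameters in Table 1 agree with those of [LL]. Our labels $0,h,k,l,m$ are their $0,4,1,2,3$, and $\mathcal D_9$ is their self-dual entry $\mathbb Z_9$ with $\dim P_3=41$. The models $\mathcal Z_n$ and $\mathcal D_{2n-1}$ are the full group and group–subgroup planar algebras, because oriented cycles and odd polygons have no quantum symmetry [Ban].

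Their tables list $T(1)$ and $\mathcal H(2)$ separately from the other parameter values. With this convention there are $2,4,5,6$ basic entries in ranks $2,3,4,5$. Shading reversal preserves each basic entry, since it preserves the rank, $\dim P_3$, the duality type and product decompositions. It reverses the order of a free product. Counting words up to reversal gives:

| $n$ | Ranks of the factors | Number of entries |
|---|---|---|
| 3 | $(3)$, $(2,2)$ | $4+3=7$ |
| 4 | $(4)$, $(3,2)$, $(2,2,2)$ | $5+8+6=19$ |
| 5 | $(5)$, $(4,2)$, $(3,3)$, $(3,2,2)$, $(2,2,2,2)$ | $6+10+10+28+10=64$ |

These are the entries of [LL]. For factors of ranks $n$ and $n'$, counting ordered faces locates the row of each product:
$$\dim(P*P')_3=\dim P_3+\dim P'_3+3(n-1)(n'-1)-1.$$
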